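\documentclass[a4paper, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\md}{\mathrm d}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\BL}{\partial_r^{\mathrm{BL}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
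\newtheorem{assumption}[thm]{Assumption}

\title[Kerr-de Sitter waves by energy estimates]{Quasinormal mode expansions in subextremal Kerr-de Sitter spacetimes: a proof by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Petersen and Vasy that, in every subextremal Kerr-de Sitter spacetime, a linear wave is a finite sum of generalized quasinormal modes and an exponentially decaying remainder.
Integration by parts takes the place of the microlocal Fredholm theory and of the resolvent estimates at normally hyperbolic trapping.
The case analysis in the black hole parameters is replaced by one factorization, which shows that the square root of the horizon polynomial is concave in $r^2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Kerr-de Sitter spacetime describes a black hole of mass $m>0$ and angular momentum $a\in\R$ in a vacuum universe with cosmological constant $\Lambda>0$.
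Its horizons sit at the roots of a quartic polynomial $\mu(r)$, and it is \emph{subextremal} if these roots are real and distinct.

Petersen and Vasy \cite{PV25} proved that, for all subextremal parameters, the quasinormal mode frequencies are discrete and solutions of linear wave equations can be expanded in quasinormal modes up to an exponentially decaying error.
This completed work of Dyatlov \cite{D11} on slow rotation and of Vasy \cite{V13} on a large range of parameters.
The proof in \cite{PV25} has two layers.
The first is a study of the lightlike geodesic flow. Its core is a polynomial inequality, proved in three cases by means of the discriminant of $\mu$ and a deformation to an extremal black hole.
The second is the microlocal theory of \cite{V13}, together with the estimates of Wunsch and Zworski \cite{WZ11} at normally hyperbolic trapping.
The later extensions \cite{PV24,HPV25} rest on the same two layers.

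Here we replace both.
The polynomial inequality says that $\sqrt\mu$ is concave in $r^2$, and this becomes evident once the four linear factors of $\mu$ are paired suitably, see Proposition~\ref{prop: concave}.
The analysis is then done by energy estimates.
A single multiplier along the principal null directions handles each superradiant frequency, including the borderline ones (Lemma~\ref{le: superradiant}).
For the remaining frequencies, which include the trapped ones, we factor the radial part of the operator and take two inner products (Lemma~\ref{le: trapping}).
We use no pseudodifferential operators, no propagation or radial point estimates, no spheroidal harmonics and no description of the geodesic flow.
We take for granted elliptic estimates, well-posedness of wave equations, abstract Fredholm theory and interpolation.
The supplementary assertion that the modes are real analytic is deduced, as it is in \cite{PV25}, from \cite{PV23}.

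Several of the ingredients are due to others.
The Killing vector field $T$ below is that of \cite{PV25}.
That no trapped geodesic is orthogonal to the Killing vector fields $V_*$ below was shown in \cite{PV24}; in the Kerr spacetime, the separation of superradiance from trapping is central to the work of Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRSR16}.
Proposition~\ref{prop: red-shift} is a form of the red-shift estimate of Dafermos and Rodnianski \cite{DR13}, and defining quasinormal modes through commuted red-shift estimates is Warnick's method \cite{W15}, see also \cite{GW24}.
First order operators adapted to the unstable manifold of the trapped set were used by Dyatlov \cite{D16} and by Holzegel and Kauffman \cite{HK20,HK23}.
Closest to Lemma~\ref{le: trapping} is the work of Mavrogiannis \cite{M25b}, whose commutator on Kerr-de Sitter has, up to a factor, the same leading part as our first order operator.
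He combines it with the Morawetz estimate of \cite{M25a} to prove exponential decay under a mode stability assumption.
We add a term of order zero, which makes the estimate close without a Morawetz estimate.

\subsection{Kerr-de Sitter spacetimes}

Suppose that
\[
	\mu(r):=(r^2+a^2)\Big(1-\frac{\Lambda r^2}3\Big)-2mr
\]
has real roots $r_-<r_C<r_e<r_c$.
They add up to zero, and by Descartes' rule of signs only $r_-$ is negative.
By Rolle's theorem, $\mu'$ has exactly one zero $r_0$ in $I:=[r_e,r_c]$.
Put
\begin{gather*}
	b:=1+\frac{\Lambda a^2}3,\qquad c_\theta:=1+\frac{\Lambda a^2}3\cos^2\theta,\qquad \rho^2:=r^2+a^2\cos^2\theta,\\
	V:=b\big((r^2+a^2)\pa_t+a\pa_\phi\big).
\end{gather*}
In Boyer-Lindquist coordinates $(t,r,\phi,\theta)$, with radial vector field $\BL$, the dual metric is $\rho^{-2}q$, where
\[
	q=\mu\,(\BL)^2-\frac{V^2}\mu+K,\qquad
	K:=c_\theta\pa_\theta^2+\frac{b^2}{c_\theta\sin^2\theta}\big(a\sin^2\theta\,\pa_t+\pa_\phi\big)^2,
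\]
and the squares are symmetric tensor products.
To cross the horizons, take a real analytic function $h(r)$ with $h(r_e)=-1$ and $h(r_c)=1$, and set
\[
	t_*:=t-\int\frac{b(r^2+a^2)h}\mu\,\md r,\qquad \phi_*:=\phi-\int\frac{bah}\mu\,\md r.
\]
The vector fields $\pa_t$ and $\pa_\phi$ are unchanged and keep their names, while $\BL=\pa_r-hV/\mu$.
The metric now extends to
\[
	M_*:=\R_{t_*}\times I_*\times S^2_{\phi_*,\theta},\qquad I_*:=[r_e-d,r_c+d].
\]

\subsection{Main result}

\begin{assumption}\label{ass: main} \
\begin{itemize}
\item The spacetime is subextremal, $d>0$ is so small that $\mu<0$ on $I_*\setminus I$, and $h$ is such that the level sets of $t_*$ are spacelike. The future is the direction of increasing $t_*$.
\item $P=\Box+A$, where $A\in C^\infty(M_*)$ is complex valued and $\pa_tA=\pa_\phi A=0$.
\end{itemize}
\end{assumption}

This is the setting of \cite{PV25}.
We have included the boundary in $M_*$, so smoothness is meant up to the boundary; real analyticity refers to the interior.
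Our sign convention is $\Box=\nabla^\alpha\nabla_\alpha$, which is immaterial since $A$ is arbitrary.

\subsubsection{Quasinormal modes}

Let
\[
	T:=\pa_t+\frac a{r_0^2+a^2}\pa_\phi .
\]

\begin{definition}
A \emph{mode} of frequency $\s\in\C$ is a function $u\in C^\infty(M_*)$ with $Tu=-i\s u$.
It is a \emph{quasinormal mode} if in addition $u\neq0$ and $Pu=0$.
\end{definition}

Asking for smoothness only in the interior gives the same quasinormal modes, because beyond the horizons the equation for modes is strictly hyperbolic, with $r$ as time and $S^2$ as space.

\begin{thm}[Discreteness, {\cite[Theorem~1.5]{PV25}}]\label{thm: QNMs}
Under Assumption~\ref{ass: main}, the frequencies of quasinormal modes form a discrete set $\A\subset\C$, and the quasinormal modes of each frequency span a finite dimensional space.
They are real analytic if $A$ is.
\end{thm}

\subsubsection{Asymptotic expansion}

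Let $\bar H^s(M_*)$ be the Sobolev space of extendible distributions for the metric $\md t_*^2+\md r^2+g_{S^2}$, and let
\[
	\beta:=\max_{r\in\{r_e,r_c\}}\frac{2b(r^2+a^2)}{|\mu'(r)|}.
\]

\begin{thm}[Expansion of waves, {\cite[Theorem~1.6]{PV25}}]\label{thm: expansion}
Under Assumption~\ref{ass: main}, there are $C,\de>0$ with the following property.
Let $0<\e<C$, $s>\frac12+\beta\e$ and $t_0\in\R$.
Then only finitely many $\s_1,\dots,\s_N\in\A$ have $\Im\s_j>-\e$, and if
\[
	Pu=f\in e^{-\e t_*}\bar H^{s-1+\de}(M_*),\qquad \supp(u)\cup\supp(f)\subset\{t_*>t_0\},
\]
then
\[
	u-\sum_{j=1}^N\sum_{k=0}^{k_j}t_*^ke^{-i\s_jt_*}v_{jk}\in e^{-\e t_*}\bar H^s(M_*).
\]
The inner sums are generalized quasinormal modes: they are annihilated by $P$, and the $v_{jk}$ are smooth with $Tv_{jk}=0$.
The $v_{jk}$ lie in a finite dimensional space independent of $f$, and they are real analytic if $A$ is.
\end{thm}

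Here $k_j+1$ is the order of $\s_j$ as a pole of the family $P_\s^{-1}$ of Section~\ref{sec: Fredholm}.

\begin{remark}\label{rmk: delta}
The statement in \cite{PV25} leaves $\de$ unspecified.
Our proof allows any $\de>\frac12$, and any $\de>0$ when $s\geq1$, with $C$ depending on $\de$.
Unlike the microlocal approach, see \cite{D16}, it does not relate the decay rate to the expansion rate of the flow at the trapped set.
Whether $\A$ meets the closed upper half plane is the separate question of mode stability, for which we refer to \cite{H26}.
\end{remark}

\section{The Fredholm setup}\label{sec: Fredholm}

This section contains the basic energy estimates and the proof of Theorem~\ref{thm: QNMs}.
Write $\s=\omega+i\nu$ and $\Sigma:=\{t_*=0\}\cong I_*\times S^2$.
Restriction to $\Sigma$ identifies the modes of frequency $\s$ with $C^\infty(\Sigma)$, and turns $P$ into an operator $P_\s$ on $\Sigma$.
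Let $\X^n$ be the closure of $C^\infty(\Sigma)$ in
\[
	\{u\in\bar H^{n+1}(\Sigma)\mid P_0u\in\bar H^n(\Sigma)\}
\]
with respect to the graph norm.
Since $P_\s-P_0$ has order one and is polynomial in $\s$, the family $P_\s:\X^n\to\bar H^n(\Sigma)$ is holomorphic.

\begin{thm}\label{thm: Fredholm}
Given $R>0$, let the integer $n$ be large enough.
Then $P_\s:\X^n\to\bar H^n(\Sigma)$ is Fredholm of index $0$ for $\Im\s>-R$, and invertible for $\Im\s\gg1$.
\end{thm}

We first fix notation.
For an interval $J\subset I_*$, $\int_J$ is the integral over $\Sigma\cap\{r\in J\}$ with respect to $\md r$ and the round measure on $S^2$.
For a mode $u$, let
\[
	\norm u_{n,J}^2:=\sum_{j=0}^n|\s|^{2j}\norm{u|_\Sigma}^2_{\bar H^{n-j}(J\times S^2)},\qquad \norm u_n:=\norm u_{n,I_*}.
\]
These rotation invariant norms measure all spacetime derivatives of order at most $n$.
The constant in $\lesssim$ is independent of $u$ and $\omega$, and locally uniform in $\nu$.
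We regard a vector field $X$ also as the linear function $\xi\mapsto\xi(X)$ on covectors, so that $q$ and $K$ are quadratic forms.
A real quadratic form $B$ is evaluated on complex covectors by $B(\md u):=B(\Re\md u)+B(\Im\md u)$.

The volume density is a constant multiple of $\rho^2\sin\theta$, so
\begin{equation}\label{eq: Q BL}
\begin{gathered}
	\Q:=\rho^2\Box=\BL\mu\,\BL-\frac{V^2}\mu-\K,\\
	\K:=-\frac1{\sin\theta}\pa_\theta\,c_\theta\sin\theta\,\pa_\theta-\frac{b^2}{c_\theta\sin^2\theta}\big(a\sin^2\theta\,\pa_t+\pa_\phi\big)^2 .
\end{gathered}
\end{equation}
For $r_*\in I$, let $V_*:=b((r_*^2+a^2)\pa_t+a\pa_\phi)$; when $r_*=r_0$ this is a multiple of $T$.
Then $V=V_*+b(r^2-r_*^2)\pa_t$, and
\begin{equation}\label{eq: K positive}
	K(\xi)\gtrsim\xi_t^2+\xi_\theta^2+\frac{\xi_\phi^2}{\sin^2\theta}\qquad\text{if }V_*(\xi)=0,
\end{equation}
because in that case $a\sin^2\theta\,\xi_t+\xi_\phi=\frac{r_*^2+a^2\cos^2\theta}{r_*^2+a^2}\xi_\phi$.

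The principal null vector fields are
\[
	L_\pm:=\frac V\mu\pm\BL=\pm\pa_r+\frac{1\mp h}\mu V .
\]
Here $L_+$ is smooth for $r>r_e$ and $L_-$ is smooth for $r<r_c$.
Over $I$ they are future causal wherever defined, and so is $V$.
With $L=L_\pm$ and $V':=2br\pa_t$, formula \eqref{eq: Q BL} becomes
\begin{equation}\label{eq: Q null}
	\Q=L\mu L-LV-VL-\K,\qquad q=\mu L^2-2VL+K .
\end{equation}
As $L$ commutes with $\K$, $\pa_t$ and $\pa_\phi$, and $Lr=\pm1$, it follows that
\begin{equation}\label{eq: commutation}
	L^n\Q=(\Q+nZ)L^n+(\text{order}\leq n),\qquad Z:=\pm(\mu'L-2V').
\end{equation}
In this section $L_\pm$ is used only over $I_\pm:=\{r\in I_*\mid\pm(r-r_0)\geq0\}$, and we cut it off away from $I_\pm$ so that it maps modes to modes.

For a real vector field $X$ and a real function $\tau$, define the quadratic forms
\[
	e(X,\tau)(\xi):=(X\tau)\,q(\xi)-2X(\xi)\,q(\xi,\md\tau),\qquad B_X:=-\mathcal L_Xq-(\dv X)\,q,
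\]
where the divergence refers to the density $\sin\theta\,\md t_*\md r\,\md\phi_*\md\theta$.
By the Leibniz rule and \eqref{eq: Q null},
\begin{equation}\label{eq: Leibniz}
	B_{yX}=yB_X-e(X,y),\qquad B_L=-ZL .
\end{equation}
The form $e(X,\tau)$ is $2\rho^2$ times the energy-momentum tensor evaluated on $X$ and $-\nabla\tau$.
If these two vectors are, in either order, positive multiples of $e_0$ and $e_0+\vartheta e_1$ in an orthonormal frame, it is a positive multiple of
\begin{equation}\label{eq: DEC}
	(\xi_0+\vartheta\xi_1)^2+(1-\vartheta^2)\xi_1^2+\xi_2^2+\xi_3^2 .
\end{equation}
In particular, for future causal $X$ we have $e(X,t_*)\geq0$ everywhere, and $e(X,\pm r)\geq0$ over $I_\pm\cap\{\mu\leq0\}$.

\begin{lemma}[Energy inequality]\label{le: energy}
Let $u$ be a mode and let $J=I$ or $J=I_*$.
Let $X$ be a continuous, piecewise smooth, $T$-invariant vector field over $J$ which is future causal or zero at each point.
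If $n\geq1$, assume that $X$ is supported over $I_\pm$.
Then $v:=L^nu$ satisfies
\begin{equation}\label{eq: energy}
	\int_J\big(2\nu\,e(X,t_*)+B_X-2nZX\big)(\md v)\leq C_n\big(\norm{Pu}_n+\norm u_n\big)\norm{Xv}_{0,J},
\end{equation}
with $C_n$ independent of $\s$ and $X$.
Moreover, for each smooth function $y(r)$,
\begin{equation}\label{eq: Lagrangian}
	\Big|\int_Iy\,q(\md u)\Big|\lesssim\big(\norm{Pu}_0+\norm u_1\big)\norm u_0 .
\end{equation}
\end{lemma}

\begin{proof}
The current $q(\md v)X-2\Re\big(X\bar v\;q(\md v,\cdot)\big)$ has divergence $-2\Re(\Q v\,X\bar v)-B_X(\md v)$.
Applied to a function $\tau$ it gives $e(X,\tau)(\md v)$, and it scales like $e^{2\nu t_*}$ along $T$.
The integral $\int_J$ of the divergence is therefore $2\nu\int_Je(X,t_*)(\md v)$ plus the integrals of $e(X,\pm r)(\md v)\geq0$ over the two boundary spheres.
Together with \eqref{eq: commutation}, this gives \eqref{eq: energy}.

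For \eqref{eq: Lagrangian}, integrate in the same way
\[
	\dv\Re\big(y\bar u\,q(\md u,\cdot)\big)=y\,q(\md u)+\Re\big(y\bar u\,\Q u+\bar u\,q(\md u,\md y)\big).
\]
At the horizons $q(\md r,\cdot)=\mp V$, so the boundary terms are multiples of $\int_{S^2}V|u|^2=2\nu b(r^2+a^2)\int_{S^2}|u|^2$.
By the trace inequality, they are $O(\norm u_1\norm u_0)$.
\end{proof}

\begin{lemma}[Recovering all derivatives]\label{le: all derivatives}
For each interval $J\subset I_\pm$, modes satisfy
\[
	\norm u_{n+1,J}\lesssim\norm{L^nu}_{1,J}+\norm{Pu}_n+(1+n|\s|)\norm u_n .
\]
\end{lemma}

\begin{proof}
We may assume $n\geq1$.
Modulo lower order terms, we must bound products of $n+1$ factors applied to $u$, each factor being $T$, $L$ or a vector field on $S^2$.
A product containing $T$ contributes $O(|\s|\norm u_n)$.
For the others we use induction on the number $j$ of spherical factors.
If $j\leq1$, the term $\norm{L^nu}_{1,J}$ suffices.
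Let $j\geq2$.
The operator $\K_0$ obtained from $\K$ by setting $T=0$ is elliptic on $S^2$ by \eqref{eq: K positive}.
By \eqref{eq: Q null}, it equals $\mu L^2-2VL-\Q$ up to terms containing $T$ and terms of first order.
The elliptic estimate on each sphere, applied to $L^{n+1-j}u$, thus lowers $j$.
\end{proof}

\begin{prop}[Red-shift estimate]\label{prop: red-shift}
If $n\geq0$ and $n+\frac12+\beta\nu>0$, then modes satisfy
\[
	\norm u_{n+1}\lesssim\norm{Pu}_n+(1+n|\s|)\norm u_n+\norm{\pa_tu}_{n,I}+\norm{\pa_\phi u}_{n,I}.
\]
\end{prop}

\begin{proof}
Fix a sign, let $N:=-\nabla t_*$, and consider
\[
	E:=2\nu\,e(N,t_*)+B_N-2nZN .
\]
At the horizon in $I_\pm$ we have $q(\md r,\cdot)=\mp V$, $\pm Nr>0$ and $\pm\mu'<0$.
Hence $B_N(\md r)=-\mu'Nr$ and $Z(\md r)=\mu'$ there, and
\[
	E(\md r)=|Nr|\,\big(4\nu b(r^2+a^2)+(2n+1)|\mu'|\big)>0 .
\]
By \eqref{eq: DEC}, the form $e(N,\pm r)$ is positive definite beyond the horizon, and on the horizon it is semidefinite with kernel $\R\,\md r$.
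By compactness, $E+\kappa\,e(N,\pm r)$ is positive definite over $I_\pm\cap\{\mu\leq0\}$ for large $\kappa$.
It is then uniformly so over $I_\pm\setminus U$, for some compact interval $U\subset(r_e,r_c)$ with $r_0$ in its interior.

Apply \eqref{eq: energy} on $I_*$ with $X=yN$, where $y(r)\geq0$ is supported in $I_\pm$ and equals $e^{\mp\kappa r}$ on $I_\pm\setminus U$.
On that set the integrand is $y\,(E+\kappa\,e(N,\pm r))$ by \eqref{eq: Leibniz}, so
\[
	\norm{L^nu}_{1,I_\pm}\lesssim\norm{Pu}_n+\norm u_n+\norm u_{n+1,U}.
\]
Near $U$, the form $q$ is positive definite on $\{\xi_t=\xi_\phi=0\}$.
Thus $\Q+C(\pa_t^2+\pa_\phi^2)$ is elliptic there for large $C$, and the interior elliptic estimate in $\{|t_*|<1\}$ gives
\[
	\norm u_{n+1,U}\lesssim\norm{Pu}_n+\norm u_n+\norm{\pa_tu}_{n,I}+\norm{\pa_\phi u}_{n,I}.
\]
Lemma~\ref{le: all derivatives} completes the proof.
\end{proof}

\begin{lemma}[Estimate at a fixed frequency]\label{le: fixed}
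Given $R>0$, let $n$ be large enough.
Then modes with $\nu>-R$ satisfy
\begin{equation}\label{eq: fixed}
	\norm u_{n+1}\leq C_{n,\s}\big(\norm{Pu}_n+\norm u_n\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $D:=\norm{Pu}_n+\norm u_n$.
On the hyperplane $\{T(\xi)=0\}$ we have $V=b(r^2-r_0^2)\xi_t$.
At $r_0$ the form $q=\mu L^2+K$ is therefore positive definite on it, by \eqref{eq: K positive}.
So $P_\s$ is elliptic near $r_0$, and $\norm u_{n+1,U}\leq C_{n,\s}D$ for a fixed small interval $U$ around $r_0$.

Over $(I\cap I_\pm)\setminus U$ we have $\mp\mu'>0$, and on the same hyperplane $\pm V'=\gamma V$, where $\gamma:=2r/|r^2-r_0^2|$.
By \eqref{eq: Q null},
\[
	-ZL+\gamma q=(|\mu'|+\gamma\mu)L^2+\gamma K\qquad\text{on }\{T(\xi)=0\},
\]
and this is positive definite.
Since $e(L,t_*)\geq0$, we get for all $\xi$ over $(I\cap I_\pm)\setminus U$ that
\[
	2\nu\,e(L,t_*)+B_L-2nZL\geq(cn-C_R)|\xi|^2-2n\gamma q-Cn|T(\xi)||\xi|,
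\]
with $c,C,C_R>0$ independent of $n$ and $\s$.
Take $n>C_R/c+\beta R$.
Let $\chi(r)\geq0$ be supported in $I_\pm\setminus\{r_0\}$ and equal to $1$ on $I_\pm\setminus U$.
Apply \eqref{eq: energy} on $I$ with $X=\chi L$, and \eqref{eq: Lagrangian} to $L^nu$ with $y=\chi\gamma$.
The result is
\[
	\norm{L^nu}^2_{1,I\cap I_\pm}\leq C_{n,\s}\big(D^2+D\norm u_{n+1}\big).
\]
The same bound follows for $\norm u_{n+1,I}^2$ by Lemma~\ref{le: all derivatives}, and then for $\norm u^2_{n+1}$ by Proposition~\ref{prop: red-shift}.
This gives \eqref{eq: fixed}.
\end{proof}

The boundary of $M_*$ is spacelike, and future causal curves can only leave through it.
Hence the forward problem is well posed: if $f\in L^2_{\mathrm{loc}}$ vanishes for $t_*\ll0$, then exactly one solution of $Pu=f$ vanishes for $t_*\ll0$.
For $f\in C_c^\infty(M_*)$, this solution is smooth, and its derivatives of order at most $n$ grow at most exponentially, at a rate depending only on $n$ and $P$.
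We write
\[
	\hat u(\s):=\int e^{i\s t_*}u\,\md t_*
\]
for the function on $\Sigma$ obtained by integrating along the orbits of $T$.
Then $P_\s\hat u(\s)=\hat f(\s)$ for $\nu\gg1$.

\begin{proof}[Proof of Theorem \ref{thm: Fredholm}]
We show that the conclusion holds for any $n\geq0$ and $R>0$ for which \eqref{eq: fixed} is valid in $\{\nu>-R\}$.
That estimate extends to $\X^n$ by density, and $\X^n\subset\bar H^n(\Sigma)$ is compact.
So $P_\s$ has closed range and finite dimensional kernel, and its index is constant in the half plane.
It remains to prove invertibility for $\nu\gg1$.

For $n=0$ and $X=-\nabla t_*$, the first term in \eqref{eq: energy} dominates when $\nu$ is large.
This bounds $\norm u_1$ by a multiple of $\norm{Pu}_0$, so $P_\s$ is injective on $\X^0\supset\X^n$.
Every smooth function on $\Sigma$ equals $\hat f(\s)$ for some $f\in C_c^\infty(M_*)$.
For large $\nu$, the forward solution has $\hat u(\s)\in\bar H^{n+2}(\Sigma)\subset\X^n$.
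Thus the range is dense as well as closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: QNMs}]
By the analytic Fredholm theorem, $P_\s^{-1}$ is meromorphic in $\{\Im\s>-R\}$ for all large $n$.
Its singular part at a pole $\s_j$ is a finite sum $\sum_{l\geq1}(\s-\s_j)^{-l}\Pi_l$ with $\Pi_l$ of finite rank.
The inverses for different $n$ agree on $C^\infty(\Sigma)$, so $\Pi_l$ preserves $C^\infty(\Sigma)$.
By density and finiteness of the rank, the whole range of $\Pi_l$ is smooth.
Expanding $P_\s P_\s^{-1}=1$ at $\s_j$ gives
\begin{equation}\label{eq: Laurent}
	P_{\s_j}\Pi_l=-(\pa_\s P_\s)|_{\s_j}\Pi_{l+1}-\tfrac12(\pa_\s^2P_\s)\Pi_{l+2},\qquad l\geq1 .
\end{equation}
The range of the last non-zero $\Pi_l$ thus lies in $\ker P_{\s_j}$, so every pole is in $\A$.
Conversely, a quasinormal mode lies in the finite dimensional kernel of $P_\s$ on $\X^n$, so its frequency is a pole.
As $R$ is arbitrary, $\A$ is discrete.

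For analyticity we quote \cite[Theorem~1.1]{PV23}: \emph{if $A$ is real analytic, $u$ is a smooth joint eigenfunction of $\pa_t$ and $\pa_\phi$, and $Pu$ is real analytic, then $u$ is real analytic.}
The range of each $\Pi_l$ is finite dimensional and rotation invariant, so it is spanned by eigenfunctions of $\pa_\phi$.
By \eqref{eq: Laurent} and descending induction on $l$, these are real analytic.
The same argument applies to $\ker P_{\s_j}$.
\end{proof}

\section{Superradiance and trapping}

Theorem~\ref{thm: expansion} will follow from a contour deformation, for which we need bounds that are uniform as $|\Re\s|\to\infty$.

\begin{thm}[High energy estimates]\label{thm: high energy}
For each $\nu_1>0$ there is an $\e_0\in(0,1)$ with the following property.
For each $\nu_0>0$ there is a $\lambda_0$ such that, for all $n\geq1$, modes with $|\s|\geq\lambda_0$ satisfy
\begin{align}
	\norm u_n&\lesssim\norm{Pu}_n&&\text{if }-\e_0\leq\nu\leq\nu_1,\label{eq: lossy}\\
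	\norm u_n&\lesssim\norm{Pu}_{n-1}&&\text{if }\nu_0\leq\nu\leq\nu_1.\label{eq: lossless}
\end{align}
\end{thm}

The geometry enters through the following fact.

\begin{prop}\label{prop: concave}
The function $\psi(x):=\sqrt{\mu(\sqrt x)}$ satisfies $\psi''<0$ on $(r_e^2,r_c^2)$.
\end{prop}

\begin{proof}
Let $x=r^2$ and $\ell:=r_C+r_c=-(r_-+r_e)>0$.
Then $\mu=\frac\Lambda3\alpha_1\alpha_2$, where
\begin{align*}
	\alpha_1&:=(r-r_-)(r-r_e)=x+\ell\sqrt x+r_-r_e,\\
	\alpha_2&:=(r-r_C)(r_c-r)=-x+\ell\sqrt x-r_Cr_c .
\end{align*}
Both factors are positive and have negative second derivative in $x$.
So does their geometric mean:
\[
	\frac{\psi''}\psi=\frac{\alpha_1''}{2\alpha_1}+\frac{\alpha_2''}{2\alpha_2}-\frac14\Big(\frac{\alpha_1'}{\alpha_1}-\frac{\alpha_2'}{\alpha_2}\Big)^2<0.\qedhere
\]
\end{proof}

\begin{remark}
One has $16r^3\mu^{3/2}\psi''(r^2)=2r\mu\mu''-2\mu\mu'-r(\mu')^2$.
The negativity of this polynomial is \cite[Proposition~3.3]{PV25}, from which normal hyperbolicity of the trapping is derived there.
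The argument above therefore also shortens the microlocal proof.
\end{remark}

\begin{lemma}[Superradiant frequencies]\label{le: superradiant}
For each $r_*\in I$ there is an $\eta_*>0$ such that modes with $\nu\geq-\eta_*$ satisfy
\[
	\norm u_1\lesssim\norm{Pu}_0+\norm u_0+\norm{V_*u}_0 .
\]
\end{lemma}

\begin{proof}
Let $Y:=r^2-r_*^2$, and over $I$ let $X:=|Y|L_\pm$ where $\pm Y>0$.
This extends to a continuous, piecewise smooth vector field which is future causal or zero.
That remains true if $r_*$ is an endpoint of $I$, since $Y/\mu$ is then smooth at $r_*$.
From \eqref{eq: Leibniz} and the identities $q(\cdot,\md r)=\pm(\mu L-V)$ and $YV'-2rV=-2rV_*$, we find
\begin{equation}\label{eq: bulk}
\begin{split}
	B_X+2rq&=-Y(\mu'L-2V')L+4rL(\mu L-V)\\
		&=\Theta L^2-4rV_*L,\qquad\text{where }\Theta:=2\mu Y'-\mu'Y .
\end{split}
\end{equation}
In the interior of $I$, with $x=r^2$,
\[
	\Theta=4r\psi(x)\big(\psi(x)+(r_*^2-x)\psi'(x)\big)>0,
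\]
because the tangent lines of $\psi$ lie above its graph and touch it only once.
At an endpoint other than $r_*$ we have $\Theta=-\mu'Y>0$.
If $r_*$ is an endpoint, then $\Theta'(r_*)=2r_*\mu'(r_*)\neq0$.
In all cases $\Theta\gtrsim Y^2$ on $I$.

On the hyperplane $\{V_*(\xi)=0\}$ we have $V=bY\xi_t$, so \eqref{eq: K positive} and \eqref{eq: Q null} give
\[
	\xi_t^2+\xi_\phi^2\lesssim K\leq q+2b|\xi_t||YL| .
\]
By \eqref{eq: bulk} and Young's inequality, $\xi_t^2+\xi_\phi^2\leq C_1q+C_2(B_X+2rq)$ on this hyperplane, with $C_1,C_2>0$.
Both sides have bounded coefficients, so the inequality holds for all $\xi$ after adding $C_3|V_*(\xi)||\xi|$ on the right.
Now Lemma~\ref{le: energy} with $n=0$ and $J=I$ yields
\[
	\norm{\pa_tu}_{0,I}^2+\norm{\pa_\phi u}_{0,I}^2\lesssim\big(\norm{Pu}_0+\norm u_0+\norm{V_*u}_0+\max(-\nu,0)\norm u_1\big)\norm u_1 .
\]
Insert this in Proposition~\ref{prop: red-shift} with $n=0$.
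The term containing $\nu$ is absorbed if $\eta_*$ is small.
\end{proof}

A \emph{joint mode} is a mode which also satisfies $\pa_\phi u=iku$ for some $k\in\mathbb Z$.
We then set $\lambda:=1+|\s|+|k|$, and constants are understood to be independent of $k$.
Note that $\lambda\norm u_n\lesssim\norm u_{n+1}$, and that
\begin{equation}\label{eq: W}
	Vu=\big(-iW+\nu b(r^2+a^2)\big)u,\qquad W(r):=b(r^2+a^2)\omega+abk\,\frac{r^2-r_0^2}{r_0^2+a^2}.
\end{equation}
The real function $W$ is affine in $r^2$, with coefficients $O(\lambda)$.
For $\nu\geq-\frac1{4\beta}$ and large $\lambda$, Proposition~\ref{prop: red-shift} gives
\begin{equation}\label{eq: reduction}
	\norm u_1\lesssim\norm{Pu}_0+\lambda\norm u_{0,I}.
\end{equation}
Lemma~\ref{le: superradiant} will cover the case that $W/\lambda$ is small somewhere in $I$.
The next two lemmas treat the opposite case.

\begin{lemma}[Above the real axis]\label{le: upper}
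Let $\eta,\nu_0,\nu_1>0$.
Joint modes with $|W|\geq\eta\lambda$ on $I$, $\nu_0\leq\nu\leq\nu_1$ and $\lambda$ large satisfy $\norm u_1\lesssim\norm{Pu}_0$.
\end{lemma}

\begin{proof}
The vector field $X:=\lambda V/|W|$ is future causal and uniformly bounded over $I$.
By \eqref{eq: W}, $Xu=\varphi(r)u$, where $|\Im\varphi|=\lambda$ and $\varphi'=O(1)$.
Hence $e(X,t_*)(\md u)\gtrsim|Xu|^2\geq\lambda^2|u|^2$ by \eqref{eq: DEC}.
Since $X$ is a combination of $\pa_t$ and $\pa_\phi$ with coefficients depending only on $r$, \eqref{eq: Leibniz} gives
\[
	B_X(\md u)=2\Re\big(\varphi'u\;q(\md\bar u,\md r)\big)=O(|u||\md u|).
\]
So \eqref{eq: energy} implies $\lambda^2\norm u_{0,I}^2\lesssim(\norm{Pu}_0+\norm u_0)\norm u_1$.
We conclude by \eqref{eq: reduction} and $\norm u_0\lesssim\lambda^{-1}\norm u_1$.
\end{proof}

\begin{lemma}[Trapping]\label{le: trapping}
For each $\eta>0$ there is an $\e_0>0$ such that joint modes with $|W|\geq\eta\lambda$ on $I$, $|\nu|\leq\e_0$ and $\lambda$ large satisfy $\norm u_1\lesssim\norm{Pu}_1$.
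\end{lemma}

\begin{proof}
Replacing $u$ and $A$ by their complex conjugates if necessary, we assume $W>0$ on $I$.

\smallskip\noindent
\textbf{Step 1:} \emph{A square root.}
The function $F:=W^2/\mu$ tends to infinity at both ends of $I$.
Let $r_*$ be a critical point and $F_*:=F(r_*)$.
As a function of $x=r^2$, $W/\sqrt{F_*}$ is then the tangent line of $\psi$ at $r_*^2$.
By Proposition~\ref{prop: concave},
\[
	W^2-F_*\mu=(r-r_*)^2G(r),
\]
with a polynomial $G$ which is positive on $I$.
In particular $r_*$ is the strict global minimum of $F$, and hence its only critical point.
Define
\[
	Y:=(r-r_*)\sqrt G,\qquad Y_*':=Y'(r_*),\qquad \Theta:=2\mu Y'-\mu'Y,\qquad p:=\frac{Y'-Y_*'}{2Y}.
\]
These functions are smooth on $I$, and $Y=hW$ at both endpoints.
Clearly $\Theta>0$ at $r_*$ and at the endpoints.
Since $Y\Theta=\mu^2F'$, it vanishes nowhere else, so $\Theta>0$ on $I$.

The function $W/\lambda$ ranges in a compact set of positive affine functions of $r^2$.
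The unique minimum point $r_*$ depends continuously on it, and so do $F_*/\lambda^2$ and $G/\lambda^2$.
Therefore $Y/\lambda$ and $p$ are bounded in $C^\infty(I)$, and
\[
	F_*\lesssim\lambda^2,\qquad Y_*'\gtrsim\lambda,\qquad\Theta\gtrsim\lambda .
\]

\smallskip\noindent
\textbf{Step 2:} \emph{Factoring the operator.}
From now on, $\norm\cdot$ and $\ip\cdot\cdot$ refer to $L^2(I\times S^2)$.
Write $u|_\Sigma=e^{iS}w$, where $S(r)$ is real with $S'=(Y-hW)/\mu$.
Then $S'/\lambda$ is bounded in $C^\infty(I)$, so $f:=e^{-iS}\rho^2Pu|_\Sigma$ satisfies
\[
	\norm f+\norm{\pa_rf}\lesssim\norm{Pu}_1 .
\]
Suppose first that $\nu=0$.
By \eqref{eq: Q BL} and \eqref{eq: W}, $\Q$ acts on $w$ as
\[
	\Big(\pa_r+\frac{iY}\mu\Big)\mu\Big(\pa_r+\frac{iY}\mu\Big)+\frac{W^2}\mu-\K_\omega
	=\pa_r\mu\pa_r+2iY\pa_r+iY'+F_*-\K_\omega .
\]
Here $\K_\omega$, which is $\K$ with $T$ replaced by $-i\omega$, is a symmetric non-negative operator on $S^2$ that does not depend on $r$.
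The terms of $\Q$ containing $T$ are smooth multiples of $T\pa_r$, $T\pa_\phi$, $T^2$ and $T$.
For $\nu\neq0$ we thus only have to add $\nu\pa_r$ and $\nu\lambda$ with coefficients bounded in $C^\infty$.

Now put
\[
	v:=(\pa_r+p)w,\qquad z:=(\pa_r-p)(\mu v),\qquad \kappa:=|\nu|+\lambda^{-1}.
\]
Then $\pa_r\mu\pa_rw=z+(\mu p^2-(\mu p)')w$, and $p$ was chosen so that $2Y\pa_rw+Y'w=2Yv+Y_*'w$.
The equation becomes
\begin{equation}\label{eq: factored}
	z+2iYv+(iY_*'+F_*-\K_\omega)w=f_1:=f+c_0w+c_1v,
\end{equation}
where $|c_0|+|\pa_rc_0|\lesssim\kappa\lambda$ and $|c_1|\lesssim\kappa$.
The potential $\rho^2A$ is part of $c_0$.
The point is that the operator acting on $w$ on the left commutes with $\pa_r+p$.

\smallskip\noindent
\textbf{Step 3:} \emph{Two inner products.}
Since $\mu$ vanishes at both ends of $I$, every smooth $\varphi$ satisfies
\begin{equation}\label{eq: adjoint}
	\ip\varphi z=-\ip{(\pa_r+p)\varphi}{\mu v}.
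\end{equation}
Let $D:=\lambda\norm w+\lambda\norm v+\norm z$.
Using \eqref{eq: adjoint} with $\varphi=f+c_0w$, we get
\begin{equation}\label{eq: errors}
	\norm{f_1}\lesssim\norm{Pu}_1+\kappa D,\qquad\lambda|\ip{f_1}z|\lesssim\big(\norm{Pu}_1+\kappa D\big)D .
\end{equation}

First pair \eqref{eq: factored} with $w$.
As $\ip zw=-\ip{\mu v}v$ is real, the imaginary part reads $2\Re\ip{Yv}w+Y_*'\norm w^2=\Im\ip{f_1}w$.
Hence
\begin{equation}\label{eq: first pairing}
	\lambda\norm w\lesssim\lambda\norm v+\norm{f_1}.
\end{equation}
Next pair \eqref{eq: factored} with $z$.
By \eqref{eq: adjoint},
\begin{equation}\label{eq: second pairing}
	\norm z^2+2i\ip{Yv}z-iY_*'\ip v{\mu v}+\ip{(\K_\omega-F_*)v}{\mu v}=\ip{f_1}z .
\end{equation}
An integration by parts gives
\[
	2\Re\ip{Yv}z=\int_I(\mu'Y-\mu Y'-2\mu pY)|v|^2=\int_I(Y_*'\mu-\Theta)|v|^2 .
\]
The imaginary part of \eqref{eq: second pairing} is therefore
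\[
	\int_I\Theta|v|^2=-\Im\ip{f_1}z ,
\]
so $\lambda^2\norm v^2\lesssim\lambda|\ip{f_1}z|$.
As $\K_\omega\geq0$, the real part gives $\norm z^2\lesssim\lambda^2\norm v^2+|\ip{f_1}z|$.
With \eqref{eq: errors} and \eqref{eq: first pairing}, we arrive at $D\lesssim\norm{Pu}_1+\kappa D$.
If $\e_0$ is small and $\lambda$ is large, the last term is absorbed.
Thus $\lambda\norm u_{0,I}\leq D\lesssim\norm{Pu}_1$, and \eqref{eq: reduction} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: high energy}]
Since $P$ commutes with $\pa_\phi$, it suffices by orthogonality to consider joint modes.
Let $\nu\leq\nu_1$ and $r_*\in I$.
By \eqref{eq: W}, for every $r\in I$,
\[
	\norm u_0+\norm{V_*u}_0\lesssim\Big(\frac{1+|W(r)|}\lambda+|r-r_*|\Big)\norm u_1 .
\]
When the bracket is small and $\nu\geq-\eta_*$, Lemma~\ref{le: superradiant} gives $\norm u_1\lesssim\norm{Pu}_0$.
Covering $I$ by neighborhoods of finitely many points $r_*$, we find an $\eta\in(0,1)$ such that this estimate holds whenever $\min_I|W|\leq\eta\lambda$, $-\eta\leq\nu\leq\nu_1$ and $\lambda$ is large.

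Take $\e_0\leq\min(\eta,\frac1{4\beta})$ from Lemma~\ref{le: trapping}.
If $\min_I|W|\geq\eta\lambda$, that lemma applies for $|\nu|\leq\e_0$, and Lemma~\ref{le: upper} applies for $\nu\geq\min(\nu_0,\e_0)$.
This proves \eqref{eq: lossy} and \eqref{eq: lossless} for $n=1$.
By Proposition~\ref{prop: red-shift}, $\norm u_{n+1}\lesssim\norm{Pu}_n+\lambda\norm u_n$.
Since $\lambda\norm{Pu}_j\lesssim\norm{Pu}_{j+1}$, the general case follows by induction, with the same $\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: expansion}]
We prove the theorem for $s\geq1$ and arbitrary $\de>0$.
This suffices: if $\frac12<s<1$ and $\de>\frac12$, then $\bar H^{s-1+\de}\subset\bar H^{\de-1/2}$ and $\bar H^1\subset\bar H^s$, so we can apply the case $s=1$ with $\de-\frac12$ in place of $\de$.

\smallskip\noindent
\textbf{Step 1:} \emph{The inverse in a strip.}
Fix $\nu_1\geq1$ so large that $P_\s$ is injective on $\X^0$ for $\nu\geq\nu_1$, and that forward solutions with $f\in C_c^\infty(M_*)$ are $O(e^{(\nu_1-1)t_*})$ together with two derivatives.
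Take $\e_0$ from Theorem~\ref{thm: high energy}.
Decrease it so that $2\e_0$ is at most $\frac1{4\beta}$ and at most the constant $\eta_*$ of Lemma~\ref{le: superradiant} for $r_*=r_0$.

That lemma gives \eqref{eq: fixed} for $n=0$ and $\nu>-2\e_0$.
If \eqref{eq: fixed} holds for $n-1$, we apply it to $\pa_\phi u$ and obtain it for $n$ from Proposition~\ref{prop: red-shift}.
By the proofs of Theorems~\ref{thm: Fredholm} and~\ref{thm: QNMs}, the family $P_\s^{-1}:\bar H^n(\Sigma)\to\bar H^{n+1}(\Sigma)$ is thus meromorphic in $\{\nu>-2\e_0\}$ for \emph{every} $n\geq0$, with poles in $\A$.

By \eqref{eq: lossy}, the set $\A\cap\{\nu\geq-\e_0\}$ is finite.
Let
\[
	\zeta(\s):=\prod_j\Big(\frac{\s-\s_j}{\s+i}\Big)^{k_j+1},
\]
the product being over this set.
Then $\zeta(\s)P_\s^{-1}$ is holomorphic in $\{\nu\geq-\e_0\}$.
Choose $0<C\leq\e_0\min(1,\de/2)$ such that $\A$ does not meet $\{-C<\nu<0\}$, and let $0<\e<C$.

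\smallskip\noindent
\textbf{Step 2:} \emph{Deforming the contour.}
Let $f\in C_c^\infty(M_*)$.
Then $\hat f$ is entire and rapidly decreasing in horizontal strips.
Set
\[
	\mathcal R_\nu f:=\frac1{2\pi}\int_{\Im\s=\nu}e^{-i\s t_*}P_\s^{-1}\hat f(\s)\,\md\s,
\]
where functions on $\Sigma$ are extended to be constant along $T$.
The forward solution is $u=\mathcal R_{\nu_1}f$.
By \eqref{eq: lossy} and the residue theorem,
\begin{equation}\label{eq: residues}
	u=-i\sum_{j=1}^N\operatorname{Res}_{\s=\s_j}\Big(e^{-i\s t_*}P_\s^{-1}\hat f(\s)\Big)+\mathcal R_{-\e}f .
\end{equation}
The $j$-th term has the form $\sum_{k\leq k_j}t_*^ke^{-i\s_jt_*}v_{jk}$, with $v_{jk}$ in the sum of the ranges of the operators $\Pi_l$ at $\s_j$.
We have seen that this space is finite dimensional and consists of smooth functions, which are real analytic if $A$ is.
Each residue is annihilated by $P$, because $e^{-i\s t_*}\hat f(\s)$ is holomorphic.

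\smallskip\noindent
\textbf{Step 3:} \emph{The remainder.}
Define $\tilde{\mathcal R}$ like $\mathcal R_\nu$, with $\zeta(\s)P_\s^{-1}$ in place of $P_\s^{-1}$.
It does not depend on $\nu\in[-\e_0,\nu_1]$.
We apply Plancherel's theorem with \eqref{eq: lossy} on the line $\nu=-\e_0$ and with \eqref{eq: lossless} on the line $\nu=\e$, using Step~1 for bounded $\s$.
This shows that
\[
	\tilde{\mathcal R}:e^{-\e_0t_*}\bar H^s\to e^{-\e_0t_*}\bar H^s,\qquad
	\tilde{\mathcal R}:e^{\e t_*}\bar H^{s-1}\to e^{\e t_*}\bar H^s
\]
are bounded for integers $s\geq1$, and hence by interpolation for real $s\geq1$.
Complex interpolation between these two bounds gives
\[
	\tilde{\mathcal R}:e^{-\e t_*}\bar H^{s-1+\vartheta}\to e^{-\e t_*}\bar H^s,\qquad\vartheta:=\frac{2\e}{\e+\e_0}<\de .
\]
As $1/\zeta$ is bounded on the line $\nu=-\e$, it follows that $\mathcal R_{-\e}:e^{-\e t_*}\bar H^{s-1+\de}\to e^{-\e t_*}\bar H^s$ is bounded.

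Finally, let $f$ be as in the theorem.
Approximate it in $e^{-\e t_*}\bar H^{s-1+\de}$ by functions in $C_c^\infty(M_*)$ supported in $\{t_*>t_0-1\}$.
Their transforms converge in $L^2(\Sigma)$, locally uniformly in $\{\Im\s>-\e\}$, so the residues in \eqref{eq: residues} converge.
The remainders converge in $e^{-\e t_*}\bar H^s$.
The limit of \eqref{eq: residues} is a forward solution of $Pu=f$ with the asserted expansion, and by uniqueness it is $u$.
\end{proof}

\end{document}
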